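# The Optimal Loss Scaling of Coherent-One-Way QKD: A Security Proof and a Matching Attack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent-one-way (COW) quantum key distribution (QKD) is deployed commercially because its optics are simple. However, the key rates proven for these optics against general attacks fall at least quadratically with the transmittance $\eta$, and it has been unknown how much finer monitoring can recover. This paper determines the optimal order. First, we give a finite-key security proof against coherent attacks for the original three states, with one intensity, no phase randomization and a passive receiver with threshold detectors. On a pure-loss channel it yields a rate $\Omega(\eta/\ln^3(1/\eta))$. Next, we construct an attack that reproduces every detection statistic of that channel exactly. It limits the key extractable from the sifted bits to $O(\eta/\ln^3(1/\eta))$, with or without vacuum decoys. The optimal rate is therefore $\Theta(\eta/\ln^3(1/\eta))$.

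## I. Introduction

Future communication networks will carry data that must stay confidential after large quantum computers become available. QKD meets this need with information-theoretic security. Its reach depends on how the key rate falls with the transmittance $\eta$, and without repeaters the best possible dependence is linear [1].

The COW protocol [2] is attractive because it needs only on-off modulation and passive detection. The authors of [3] built a design tool for its three-state (COW3) and four-state (COW4) versions and compared it with a commercial link. Their key rate formula comes from [4], where the certified rate is about $0.005\eta^2$.

On the side of security proofs, quadratic scaling has persisted. It was found for a block version of COW in [5], and for a version with an extra empty slot and a second intensity in [6]. The analysis of [4] was extended to finite keys in [7], implemented in [8], and incorporated into a simulator in [9]. The authors of [10] report linear scaling after adding a decoy state and modifying the interferometer, whereas we keep the original optics. For the related differential-phase-shift protocol with blockwise phase randomization, tight exponents were obtained in [11].

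On the side of attacks, the authors of [12] observed that an eavesdropper can cut the pulse train at empty slots without causing errors. In [13], [14], such attacks were shown to limit the rate to $O(\eta^2)$ when only the overall gain, the quantum bit error rate (QBER) and the visibilities are checked. Variants use soft filtering [15] or photon-number splitting [16]. The authors of [13] suggested monitoring more observables and noted that this would need new proof techniques. In [17], such monitoring was shown to relax the upper bounds, but no security proof was given.

To our knowledge, it has thus remained open both whether the original COW optics can beat $\eta^2$ and whether they can reach $\eta$. We answer both questions. The contributions are as follows:

- We prove a composable finite-key bound for COW3 against coherent attacks (Theorem 1).
- We derive rates of order $\eta^{1+1/d}$ for every integer $d\ge2$. They tolerate a 3% QBER and a small, loss-independent visibility defect (Theorem 2).
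- We construct an attack that no test on the detection record can reveal (Theorem 3).
- We conclude that the optimal rate on a pure-loss channel is $\Theta(\eta/\ln^3(1/\eta))$ (Theorem 4).

Section II defines the model. Section III gives the security proof, and Section IV the attack. Section V combines them and discusses design consequences and limitations. Section VI concludes.

## II. Background Knowledge

A time slot is *lit* if it carries the coherent state $|\alpha\rangle$, with $\alpha=\sqrt\mu$, and *empty* if it carries the vacuum. The optical phase is known to the eavesdropper, Eve. By a COW protocol we mean any procedure of the following form.

1. Alice sends $N_s$ slots, grouped into two-slot symbols. The symbols are bit 0, $|0\rangle|\alpha\rangle$; bit 1, $|\alpha\rangle|0\rangle$; the decoy $|\alpha\rangle|\alpha\rangle$; and, in COW4 only, $|0\rangle|0\rangle$. The intensity $\mu$ and the distribution of the symbol string are arbitrary.
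2. Bob passively sends a fraction $t_B$ of the light to a data detector. The rest enters a balanced interferometer with a one-slot delay and a detector on each port. Two equal adjacent pulses cancel at the *dark* port.
3. By authenticated public discussion, the parties either abort or agree on a list of bit symbols in which the data detector clicked. Alice's bit values at these positions are the *sifted bits*. Any test on the records is allowed.
4. Alice's $\ell$-bit key is a function of the sifted bits and the public transcript.

The detectors are threshold detectors without dark counts or dead time. Their common efficiency is included in $\eta$. The receiver treats all internal modes, such as polarization, alike.

A protocol is $\epsilon$-secret if, under every attack, the subnormalized accepted state of Alice's key and Eve is within trace distance $\epsilon$ of the state in which the key is uniform and independent of Eve. It is $\epsilon_c$-correct if it accepts with unequal keys with probability at most $\epsilon_c$.

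Let $K^*(\eta)$ be the supremum of the limiting rates $\ell/N_s$ as $N_s\to\infty$. The supremum is over protocol sequences whose secrecy and correctness errors tend to zero, and whose acceptance probability on the pure-loss channel tends to one. We write $\Lambda=\ln(1/\eta)$, and $h$ denotes the binary entropy.

## III. Security Framework & Key Performance Metrics

The idea is to hide one bit symbol among many decoys. To learn the bit without disturbing the interference, Eve must locate the one empty slot. We bound her ability to do so by adapting the polynomial method for quantum search lower bounds [18]. Channel loss, which lets her postselect, plays the role of the query budget.

### A. Security Framework

Set $t_B=1/2$. Fix integers $d\ge2$ and $m\ge2d(d+1)$, and divide the train into $N$ frames of $m$ symbols, that is, $n=2m$ slots. Bob ignores the interferometer outputs that mix two frames. His measurement is then a product over frames, and it commutes with the photon number of each frame.

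A *pattern* $z$ is a string of $m$ COW3 symbols, with optical state $|\psi_z\rangle$. We use the following notation.

- $\varnothing$ is the all-decoy pattern, and also the point distribution on it.
- $z_{ib}$ has bit $b$ at position $i$ and decoys elsewhere.
- $U_b$ is the uniform distribution on $z_{1b},\dots,z_{mb}$.
- $P_{x,b}$, for $x\in[-1,1]$, makes each symbol independently bit $b$ with probability $(1-x)/2$, and a decoy otherwise.

Let $x_l=\cos(l\pi/d)$ for $0\le l\le d$. Let $c_l$ be the derivative at $1$ of the $l$-th Lagrange polynomial for these nodes. Then $p'(1)=\sum_lc_lp(x_l)$ for every polynomial $p$ of degree at most $d$. The Lagrange product formula shows that $c_l$ has sign $(-1)^l$. Taking the Chebyshev polynomial $p=T_d$ gives $\sum_l|c_l|=d^2$. Define

$$
P_b=\frac1{d^2}\sum_l|c_l|P_{x_l,b},\qquad 
\omega_b=\frac m2(\varnothing-U_b)-\sum_lc_lP_{x_l,b}. \tag{1}
$$

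The first is a probability distribution. The second is a signed combination under which Alice's states nearly cancel.

**Lemma 1.** Let $u=m\mu/4$ and $\xi_r=r-\sum_lc_lx_l^r$. Then $0\le\xi_r\le r$. The norm $\rho=\|\sum_z\omega_b(z)|\psi_z\rangle\|$ does not depend on $b$, and

$$
\rho^2\le\sum_{r>d}\xi_r^2\frac{u^r}{r!}. \tag{2}
$$

If $u\le d/2$, then $\rho^2\le2(d+1)u\,(eu/d)^d$.

*Proof.* The vectors $v_\pm=(|\alpha\rangle\pm|0\rangle)/2$ are orthogonal. Their squared norms are $1-\sigma$ and $\sigma$, where $\sigma=(1-e^{-\mu/2})/2\le\mu/4$. Omitting the $m$ slots that are always lit,

$$
\Psi(x):=\sum_zP_{x,b}(z)|\psi_z\rangle=(v_++xv_-)^{\otimes m}=\sum_rx^r\Psi_r .
$$

The $\Psi_r$ are orthogonal, with $\|\Psi_r\|^2=\binom mr\sigma^r(1-\sigma)^{m-r}\le u^r/r!$. Since $\partial_xP_{x,b}|_{x=1}=\frac m2(\varnothing-U_b)$,

$$
\sum_z\omega_b(z)|\psi_z\rangle=\Psi'(1)-\sum_lc_l\Psi(x_l)=\sum_r\xi_r\Psi_r .
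$$

As $\xi_r=0$ for $r\le d$, (2) follows.

Let $S$ be the absolute value of a sum of $r$ independent uniform signs, so that $x^r=\mathbb E\,T_S(x)$. On the nodes, $T_S=T_{S'}$, where $S'\le\min(S,d)$ is the distance from $S$ to the nearest multiple of $2d$. Hence $\xi_r=\mathbb E[S^2-S'^2]\in[0,r]$.

Finally, for $r>d$, consecutive terms of $\sum r^2u^r/r!$ have ratio $(r+1)u/r^2\le u/d\le1/2$. The sum is at most twice its first term, and $d!\ge(d/e)^d$. ∎

**Source.** Alice draws the frames independently from a distribution $\pi$. It must be positive on the supports of $\varnothing,U_b,P_b$, and give every $z_{ib}$ the same probability $\pi_1/(2m)$. Two choices are useful.

- The original transmitter, with independent symbols and decoy probability $1-1/m$, has $\pi_1=(1-1/m)^{m-1}\ge1/e$.
- The mixture $\pi=\frac{1-3\zeta}2(U_0+U_1)+\zeta(\varnothing+P_0+P_1)$, with $0<\zeta\le1/5$, has $\pi_1\ge1-3\zeta$.

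**Sifting.** After transmission, each frame is independently labeled *key*, *test* or *idle*, with probabilities $1-2q$, $q$ and $q$. Idle frames are dropped. In test frames, the pattern and clicks are announced.

In a key frame, Alice announces $i$ if her pattern is $z_{i0}$ or $z_{i1}$, and otherwise drops the frame. Bob announces whether his data detector clicked in symbol $i$. If it did, the bit is sifted. He assigns a random value to a double click.

**Estimation.** For each frame, define these variables:

- $D_1$ and $D_0$ indicate a data click in slot $j_1=1$ and slot $j_0=n$, respectively.
- $M$ counts dark-port clicks at times when two lit slots interfere.
- $E$ indicates a data click in an empty slot.
- $C$ indicates at least one data click together with at least one retained interferometer click.

For such a variable $O$ and a distribution $P$, let

$$
O(P)=\mathbb E\left[\frac{P(z)}{\pi(z)}\,O\right].
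$$

For a fixed channel, this is the mean of $O$ when the pattern is drawn from $P$. Fix $\gamma>0$, put $\kappa=2d(d+1)/m\le1$, and define

$$
\begin{aligned}
\Phi={}&\frac{1+\gamma}2\sum_b\Big[D_b(U_b)-(1-\kappa)D_b(\varnothing)+\frac{2d^2}mD_b(P_b)+4C(\varnothing)\Big]\\
&+2n\Big(1+\frac1\gamma\Big)\big[M(\varnothing)+M(U_0)+M(U_1)\big]\\
&+\sum_b\Big[\tfrac12E(U_b)+2C(U_b)\Big].
\end{aligned} \tag{3}
$$

Thus $\Phi=\mathbb E[s]$ for an explicit bounded score $s$ of the pattern and clicks. Its estimate is $\hat\Phi=(qN)^{-1}\sum_{\rm test}s$.

**Virtual protocol.** As in [4], [19], we consider an equivalent entanglement-based description. Alice prepares $\sum_z\sqrt{\pi(z)}|z\rangle_A|\psi_z\rangle$ for each frame. In a key frame, her announcement $i$ projects $A$ onto the qubit spanned by $|z_{i0}\rangle$ and $|z_{i1}\rangle$.

On one-photon states, Bob's sifting operator is $\frac12(|2i\rangle\langle2i|+|2i-1\rangle\langle2i-1|)$, where $|j\rangle$ denotes a photon in slot $j$. He virtually resolves it in the basis $(|2i\rangle\pm|2i-1\rangle)/\sqrt2$ and records the sign. On sifted multiphoton events he records $+$. Since the sifting operator is unchanged, so is the joint state of Alice, Eve and the announcements.

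A *phase error* is a sifted event in which Bob's sign differs from Alice's outcome in the basis $(|z_{i0}\rangle\pm|z_{i1}\rangle)/\sqrt2$. We also need an observable on $A$ alone:

$$
W=\frac{1+\gamma}{2md}\sum_b|\varphi_b\rangle\langle\varphi_b|,\qquad|\varphi_b\rangle=\sum_z\frac{\omega_b(z)}{\sqrt{\pi(z)}}|z\rangle .
$$

Its mean in the source state is $\bar W=(1+\gamma)\rho^2/(md)$.

**Lemma 2.** For every joint state of $A$ and Bob's frame, whatever its marginal on $A$, the phase error probability of a key frame satisfies

$$
p_{\rm ph}/\pi_1\le\Phi+\langle W\rangle .
$$

*Proof.* Let $|\Omega\rangle$ purify the state, and set

$$
f_j(z)=\pi(z)^{-1/2}\big(\langle z|_A\otimes\langle j|\big)|\Omega\rangle,\qquad y_j(z)=\|f_j(z)\|^2 .
$$

These vectors belong to the internal modes and the purifying system. Write $y_j(P)=\sum_zP(z)y_j(z)$.

*Step 1: relation to clicks.* For one photon, the operator for a data click is $\frac12\mathbb 1$. The operator for a retained interferometer click is

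$$
\tfrac14\sum_{j<n}\big(|j\rangle\langle j|+|j+1\rangle\langle j+1|\big)\ge\tfrac14\mathbb 1 .
$$

In passive linear optics, several photons are measured by the tensor power of the one-photon measurement. Considering the first two photons shows that any multiphoton state gives $C=1$ with probability at least $2\cdot\frac12\cdot\frac14$. The multiphoton weight is therefore at most $4C$, and

$$
2D_b(P)-8C(P)\le y_{j_b}(P)\le2D_b(P). \tag{4}
$$

In the same normalization, the one-photon contribution to the dark-port click for slots $j,j+1$ is $\|f_j(z)-f_{j+1}(z)\|^2/8$.

*Step 2: phase errors.* Opposite signs correspond to the Bell vectors $(|00\rangle-|11\rangle)/\sqrt2$ and $(|01\rangle-|10\rangle)/\sqrt2$. Counting every multiphoton event as an error,

$$
\frac{p_{\rm ph}}{\pi_1}\le\frac1{8m}\sum_i\Big(\|g_i\|^2+\|f_{2i}(z_{i1})-f_{2i-1}(z_{i0})\|^2\Big)+2\sum_bC(U_b), \tag{5}
$$

where $g_i=f_{2i-1}(z_{i1})-f_{2i}(z_{i0})$. The second norm involves only empty slots, and contributes at most $\frac12\sum_bE(U_b)$.

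*Step 3: moving to the frame edges.* Write

$$
g_i=[f_1(z_{i1})-f_1(\varnothing)]-[f_n(z_{i0})-f_n(\varnothing)]+g_i',
$$

$$
g_i'=[f_{2i-1}(z_{i1})-f_1(z_{i1})]+[f_1(\varnothing)-f_n(\varnothing)]+[f_n(z_{i0})-f_{2i}(z_{i0})].
$$

The vector $g'_i$ telescopes into $2n-3$ differences between adjacent lit slots. By Cauchy–Schwarz and Step 1,

$$
\frac1m\sum_i\|g'_i\|^2\le16n\,[M(\varnothing)+M(U_0)+M(U_1)].
$$

Let $S_b=\frac1m\sum_i\|f_{j_b}(z_{ib})-f_{j_b}(\varnothing)\|^2$. Using $\|a+a'\|^2\le(1+\gamma)\|a\|^2+(1+1/\gamma)\|a'\|^2$, we get

$$
\frac1{8m}\sum_i\|g_i\|^2\le\frac{1+\gamma}4(S_0+S_1)+2n\Big(1+\frac1\gamma\Big)[M(\varnothing)+M(U_0)+M(U_1)]. \tag{6}
$$

*Step 4: the edges depend little on the hidden bit.* Fix $b$ and drop the subscript $j_b$. Put $F_l=\sum_zP_{x_l,b}(z)f(z)$ and $R=\sum_z\omega_b(z)f(z)$. Convexity gives $\|F_l\|^2\le y(P_{x_l,b})$. Also $R=(\langle\varphi_b|\otimes\langle j_b|)|\Omega\rangle$, so $\|R\|^2$ is at most the mean of $|\varphi_b\rangle\langle\varphi_b|$.

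Expanding the squares and using (1),

$$
S_b=y(U_b)-y(\varnothing)+\frac4m\,{\rm Re}\Big\langle f(\varnothing),\sum_lc_lF_l+R\Big\rangle .
$$

Now $2|\langle f(\varnothing),F_l\rangle|\le y(\varnothing)+\|F_l\|^2$ and $2|\langle f(\varnothing),R\rangle|\le d\,y(\varnothing)+\|R\|^2/d$. Since $\sum_l|c_l|=d^2$,

$$
S_b\le y(U_b)-(1-\kappa)y(\varnothing)+\frac{2d^2}my(P_b)+\frac{2\|R\|^2}{md}.
$$

Applying (4) and substituting into (6) and (5) proves the lemma. ∎

### B. Performance Metrics

The metrics are the finite key length $\ell$ and the asymptotic key rate $K$ per slot. Thresholds $N_0$ and $\Phi_0\ge0$ are fixed in advance. The parties abort unless $\hat\Phi\le\Phi_0$ and at least $N_0$ bits are sifted, and they keep the first $N_0$ bits.

Alice sends $\ell_{\rm EC}$ bits for error correction. These include a two-universal verification hash of $\lceil\log_2(1/\epsilon_c)\rceil$ bits. If verification passes, the parties apply two-universal privacy amplification. For $0<\epsilon<1$, define

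$$
\Delta=\frac1{(1-2q)\pi_1}+\frac{2\max|s|+\|W\|}q,\qquad\delta=\Delta\sqrt{\frac{\ln(2/\epsilon)}N},
$$

$$
e_p=\frac{(1-2q)\pi_1N}{N_0}\,\big(\Phi_0+\bar W+2\delta\big).
$$

**Theorem 1.** If $e_p\le1/2$ and

$$
\ell\le N_0\,[1-h(e_p)]-\ell_{\rm EC}-2\log_2(1/\epsilon), \tag{7}
$$

then the protocol is $\epsilon_c$-correct and $3\epsilon$-secret against coherent attacks.

*Proof.* Correctness follows from the verification hash. For secrecy, let Alice virtually measure $W$ in the idle frames, a device taken from [20]. This changes nothing that Eve sees.

After Eve's attack, label and measure the frames one at a time. For frame $k$, define

$$
V_k=\frac{\mathbf 1[\text{key, phase error}]}{(1-2q)\pi_1}-\frac{\mathbf 1[\text{test}]\,s}q-\frac{\mathbf 1[\text{idle}]\,W}q ,
$$

where $W$ stands for the measured value. Lemma 2 applies to the state conditioned on all earlier outcomes, so $\mathbb E[V_k\mid\text{past}]\le0$. Each $V_k$ lies in an interval of length $\Delta$. By the Azuma–Hoeffding inequality, $\sum_kV_k\le N\delta$ except with probability $\epsilon^2/4$.

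Eve cannot change Alice's marginal state. The variables $\mathbf 1[\text{idle}]W/q$ are therefore independent, with mean $\bar W$. By Hoeffding's inequality, their sum is at most $N(\bar W+\delta)$ except with probability $\epsilon^2/4$.

Hence the probability of passing the tests with more than $e_pN_0$ phase errors is at most $\epsilon^2/2$. Projecting out this event moves the accepted state by at most $\epsilon$ in purified distance. It leaves at most $2^{N_0h(e_p)}$ possible sign strings for Alice, given Bob's signs.

For $N_0$ qubits measured in conjugate bases, the uncertainty relation reads $H_{\min}(Z|\text{Eve})+H_{\max}(X|\text{Bob})\ge N_0$ [21], [22]. Thus $H^\epsilon_{\min}(Z|\text{Eve})\ge N_0[1-h(e_p)]$. Error correction costs at most $\ell_{\rm EC}$ bits. By the leftover hash lemma [22], hashing a string of $\epsilon$-smooth min-entropy $H$ to $\ell$ bits has secrecy error at most $2\epsilon+\frac122^{-(H-\ell)/2}$. Under (7), this is less than $3\epsilon$. ∎

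For the mixture source, every ratio $P(z)/\pi(z)$ in (3) is at most $1/\zeta$. Thus $\Delta$ is polynomial in $m$ for fixed $\zeta,q,\gamma$.

To evaluate the rate, suppose that the channel without Eve acts independently and identically on the frames. Suppose also that, for every pattern:

- (a) each lit slot gives a data click with the same probability $D\ge\eta\mu/3$;
- (b) each empty slot gives a data click with probability at most $0.03D$;
- (c) each adjacent lit pair gives a dark-port click with probability at most $vD$;
- (d) $\Pr[C=1]\le(n\eta\mu)^2$.

Here $v$ corresponds to $(1-V)/2$ for visibility $V$. These conditions only ensure that the protocol accepts, and they do not restrict Eve. For $\eta\mu\le1$, the pure-loss channel satisfies them with $D=1-e^{-\eta\mu/2}$ and $v=0$.

**Theorem 2.** Let $d\ge2$, $m=100d(d+1)$, $\eta\le10^{-5}/(dm)$, and $\mu=\frac{4d}{em}(\eta/m)^{1/d}$. If (a)–(d) hold with $v\le1/(2400m^2)$, then COW3 achieves

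$$
K\ge\frac{\pi_1d}{21m^2}\;\eta\Big(\frac\eta m\Big)^{1/d}. \tag{8}
$$

*Proof.* Here $u=(d/e)(\eta/m)^{1/d}\le d/2$. Lemma 1 gives $\rho^2\le(d+1)\eta\mu/2\le2d^2D$. With $\gamma=1$, (3) yields

$$
\frac{\Phi+\bar W}D\le\frac{8d(d+1)}m+12n^2v+0.03+36n^2\eta\mu<0.08+0.02+0.03+0.01 .
$$

A single-bit key frame is sifted with probability at least $D$, and the QBER is at most $0.03$. Choose $N_0/N$ just below $(1-2q)\pi_1D$, and $\Phi_0$ just above $\Phi$. By the law of large numbers, the tests pass with probability tending to one.

Use error correction approaching the Shannon limit, and let $N\to\infty$ and then $q\to0$. Since $1-h(0.14)-h(0.03)>1/5$, Theorem 1 gives $K\ge\pi_1D/(5n)\ge\pi_1\eta\mu/(30m)$. This implies (8). ∎

## IV. Attack Implementation

The attack cuts the train at empty slots, as in [12], [13]. Within each piece, Eve searches for the empty slots on either side of the photon that she forwards. Her search succeeds with a probability that is exactly independent of Alice's pattern, so its failures look like ordinary loss.

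### A. Methodology

The basic tool is a postselected optical analogue of Grover search [23]. Consider $w$ modes, of which $k$ unknown *marked* modes are in the state $|\sqrt\nu\rangle$ and the others are in the vacuum.

**Lemma 3.** For $t>0$, let

$$
\Gamma=1+\Big(1+\frac{t^2w}\nu\Big)\exp\Big[3\Big(\frac{t^4w}\nu\Big)^{1/3}\Big].
$$

There is a measurement that succeeds with probability exactly $1/\Gamma$ for every marked set, including the empty set. Given success, it returns a uniformly random marked mode with probability at least $\sin^2(t\sqrt k)$, and otherwise returns $\perp$.

*Proof.* Let $\hat a_j$ be the annihilation operators. The input $|\psi\rangle$ is an eigenvector of $\hat k=\nu^{-1/2}\sum_j\hat a_j$ with eigenvalue $k$. Define

$$
\langle\chi_\perp|=\sum_r\frac{(-1)^rt^{2r}}{(2r)!}\langle0|\hat k^r,\qquad
\langle\chi_j|=\frac1{\sqrt\nu}\sum_r\frac{(-1)^rt^{2r+1}}{(2r+1)!}\langle0|\hat a_j\hat k^r .
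$$

Then $\langle\chi_\perp|\psi\rangle=e^{-\nu k/2}\cos(t\sqrt k)$. Also, $\langle\chi_j|\psi\rangle=e^{-\nu k/2}\sin(t\sqrt k)/\sqrt k$ if $j$ is marked, and it is zero otherwise.

We have $\|\langle0|\hat k^r\|^2=r!(w/\nu)^r$ and $\sum_j\|\langle0|\hat a_j\hat k^r\|^2=(w+r)\,r!(w/\nu)^r$. Put $\theta=t^4w/\nu$. Using $(2r)!\ge(r!)^2$ and $w+r\le w(2r+1)^2$,

$$
\|\chi_\perp\|^2+\sum_j\|\chi_j\|^2\le\Big(1+\frac{t^2w}\nu\Big)\sum_r\frac{\theta^r}{(r!)^3}\le\Gamma-1 .
$$

Let $\hat n_j$ and $\hat n$ be the mode and total photon numbers, with $\hat n_j/\hat n=0$ on the vacuum. The positive operators

$$
\frac{|\chi_\perp\rangle\langle\chi_\perp|}\Gamma,\qquad\frac{|\chi_j\rangle\langle\chi_j|+\hat n_j/\hat n}\Gamma\quad(1\le j\le w)
$$

then sum to at most the identity. They define the outcomes $\perp$ and $j$, and the remainder is failure. Their total probability is $[e^{-\nu k}+(1-e^{-\nu k})]/\Gamma=1/\Gamma$. Given success, $\perp$ has probability $e^{-\nu k}\cos^2(t\sqrt k)$, and the rest is uniform on the marked modes. ∎

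Next, we iterate this measurement to find the first marked slot, in the manner of quantum minimum finding [24]. Let $\beta\in(0,1)$ be an absolute constant fixed below, and assume

$$
1/(\beta\Lambda^3)\le\mu\le\Lambda. \tag{9}
$$

Set $L=\beta\mu\Lambda^3\ge1$, $L_g=2^{-g}L$, $G=\lfloor\log_2L\rfloor$ and $H=\lceil5\log_2\Lambda\rceil$.

> **Algorithm 1: Search for the first marked slot**
>
> *Input:* a stretch of slots ending just before slot $p_*$, with intensity $\mu/4$ in the marked slots and vacuum elsewhere.
>
> For each $g=0,\dots,G$, place a pointer at $p_*$. Then, for $a=H,H-1,\dots,0$, repeat the following $7(g+a+1)$ times.
>
> 1. Split off a fresh copy of the input with intensity $\nu=2^{-(g+a)/2}\mu/2000$.
> 2. Apply Lemma 3 with $t=2^{-a/2}$ to the $w=\lfloor2^aL_g\rfloor$ slots preceding the pointer, padding with vacuum if needed.
> 3. If the measurement fails, stop with failure. If it returns a slot, record that slot and move the pointer there.

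The light suffices, because $\frac7{2000}\sum_{r\ge0}(r+1)^22^{-r/2}<\frac14$.

**Lemma 4.** There is an absolute constant $\beta$ such that the following holds for all small $\eta$, uniformly in (9).

1. Algorithm 1 succeeds with a probability $1/\lambda_0\ge\eta^{1/4}$ that depends on neither the stretch nor the marked set. It records only marked slots.
2. Let the marked slots be $p_1<\dots<p_k$, with $1\le k\le2^H$, and put $p_{k+1}=p_*$. Suppose that, for some $g\le G$, we have $p_{1+l}-p_1\le lL_g$ for all $l\le k$. Then, given success, $p_1$ is recorded with probability at least $1-4^{-g}$.

*Proof.* Each call succeeds with a probability $1/\Gamma$ fixed by $(g,a)$, whatever the history. Hence $\lambda_0$ is the product of these $\Gamma$. For the same reason, conditioning on overall success leaves each call with the conditional distribution of Lemma 3.

In each call,

$$
t^4w/\nu\le2000\beta\Lambda^3\,2^{-(g+a)/2},\qquad t^2w/\nu\le2000\Lambda^3\,2^{H/2}.
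$$

Also $\ln\Gamma\le3(t^4w/\nu)^{1/3}+\ln(2+t^2w/\nu)$, and there are $O(\ln^3\Lambda)$ calls. Therefore

$$
\ln\lambda_0\le A_0\beta^{1/3}\Lambda+O(\ln^4\Lambda),\qquad A_0=21\cdot2000^{1/3}\sum_{r\ge0}(r+1)^22^{-r/6}.
$$

Taking $\beta=(5A_0)^{-3}$ proves the first claim.

For the second claim, consider pass $g$. Call the number of marked slots before the pointer its *rank* $r$. The rank never increases, and initially $r\le2^H$.

Suppose that $2^{a-1}<r\le2^a$ during stage $a$. The pointer is at $p_{1+r}$, and the spacing hypothesis puts all $r$ marked slots in the window. Since $t\sqrt r\in(2^{-1/2},1]$, one of them is returned with probability above $2/5$. The new rank is then uniform on $\{0,\dots,r-1\}$, so it is at most $2^{a-1}$ with probability at least $1/2$.

A stage that starts with rank at most $2^a$ therefore ends with rank above $2^{a-1}$ with probability at most $(4/5)^{7(g+a+1)}\le4^{-(g+a+1)}$. The sum over $a$ is below $4^{-g}$. If no stage ends this way, the final rank is zero and $p_1$ has been recorded. ∎

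### B. Attack Scenario & Deployment

Let $\lambda=\lambda_0^2\le\eta^{-1/2}$. Eve replaces the fiber by a lossless one and proceeds as follows.

1. She splits the train into a *tap* of intensity $\lambda\eta\mu\le\mu/4$ and three copies of intensity $\mu/4$, discarding the remainder. She displaces and phase-flips each copy, so that lit slots become vacuum and empty slots become marked.
2. She counts photons in the first copy. Each click identifies an empty slot, called a *cut*. Slots $0$ and $N_s+1$ also count as cuts. The stretches strictly between consecutive cuts are *segments*.
3. In each segment, she measures the total photon number of the tap nondestructively. If it is not one, she attenuates the segment by $1/\lambda$ and forwards it.
4. If it is one, she applies a unitary controlled on the photon's slot $j$. It swaps the segment's slots $\le j$ in the second copy, and its slots $\ge j$ in the third copy, with fresh vacuum modes. She runs Algorithm 1 on that segment of the second copy, and its mirror image on the third. She forwards the photon if both succeed, and vacuum otherwise.

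**Theorem 3.** For all sufficiently small $\eta$ and every COW protocol, there is an attack with these properties.

1. The joint distribution of Alice's symbols and all of Bob's clicks equals that of the pure-loss channel.
2. The number $Y$ of sifted bits that Eve does not know with certainty satisfies $\mathbb EY\le11N_s\eta/(\beta\Lambda^3)$.

*Proof.* We first dispose of intensities outside (9). If $\mu<1/(\beta\Lambda^3)$, the pure-loss channel itself gives $\mathbb EY\le N_s\eta\mu$. If $\mu>\Lambda$, Eve displaces and counts the lost light. This gives $\mathbb EY\le N_s\eta\mu e^{-\mu/2}\le N_s\eta\Lambda e^{-\Lambda/2}$. Both bounds suffice, so assume (9) and use the attack above.

*Statistics.* Fix Alice's string and the cuts. A *run* is a maximal interval of lit slots, and its *mode* is the uniform superposition of those slots. Each run lies inside one segment. The tap is a product of coherent states in the run modes.

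The displaced copies are in the vacuum throughout a run. The swaps of Step 4 therefore produce the same state of Eve's systems for every $j$ in that run. Consequently, the forwarded light still occupies only the run modes.

Different runs are separated by an empty slot, so they reach disjoint sets of Bob's detection modes. His click distribution thus depends only on the joint distribution of photon numbers in the run modes.

In the tap, these numbers are independent Poisson variables with mean $\lambda\eta\mu$ times the run length. Each photon is forwarded independently with probability $1/\lambda$: by attenuation in Step 3, and by Lemma 4 in Step 4. The forwarded numbers are therefore independent Poisson variables with mean $\eta\mu$ times the run length, exactly as for pure loss.

*Information.* Once the sifted positions are announced, Eve knows every bit whose empty slot is a cut or was recorded. Given the string and the cuts, each bit symbol gives a data click with probability at most $\eta\mu$. A clicked bit can remain unknown in three ways.

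(i) Its segment contains more than $2^H$ empty slots. Then, on one side of its empty slot, none of the nearest $2^{H-1}$ empty slots is a cut. This has probability at most $2e^{-2^H\mu/8}\le2e^{-\Lambda^2/8}$. The contribution to $\mathbb EY$ is at most $2N_s\eta\mu e^{-\Lambda^2/8}$.

(ii) Its segment has at most $2^H$ empty slots, but more than one tap photon. In a segment of length $l$, the joint probability of the click and a second tap photon is at most $\eta\mu\cdot\lambda\eta\mu l$. Summing over bits and segments gives at most $N_s\eta\mu\cdot2^H\lambda\eta\mu$.

(iii) Its segment has at most $2^H$ empty slots and one tap photon, but the search misses the empty slot. Consider bits of value 1, whose empty slot follows the lit one. List all empty slots of the train as $p_1<p_2<\cdots$, append $N_s+1$, and put

$$
\tau_i=\max_{l\ge1}\,(p_{i+l}-p_i)/l\ \ge1 .
$$

Given a click at $p_i-1$, the first marked slot in the second copy is $p_i$. By Lemma 4, it is missed with probability at most $4^{-g}$ whenever $\tau_i\le L_g$.

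For any $x>0$, at most $N_s/x$ indices have $\tau_i>x$. To see this, take the first such $i$ and an $l$ with $p_{i+l}-p_i>lx$. Remove the indices $i,\dots,i+l-1$, and repeat. The intervals $[p_i,p_{i+l})$ obtained in this way are disjoint, so at most $N_s/x$ indices are removed.

Group the indices according to whether $\tau_i>L$ or $L_{g+1}<\tau_i\le L_g$. This covers all of them, because $L_{G+1}<1$. The miss probabilities then sum to at most

$$
\frac{N_s}L\Big(1+\sum_{g\ge0}2^{g+1}4^{-g}\Big)=\frac{5N_s}L .
$$

Bits of value 0 are symmetric. Adding the three cases,

$$
\mathbb EY\le N_s\eta\mu\Big[2e^{-\Lambda^2/8}+2^H\mu\sqrt\eta+\frac{10}{\beta\mu\Lambda^3}\Big]\le\frac{11N_s\eta}{\beta\Lambda^3}
$$

for small $\eta$, since $\mu\le\Lambda$ and $2^H\le2\Lambda^5$. ∎

## V. Results & Discussions

### A. Security Proof vs Attack

**Theorem 4.** There are absolute constants $A_1,A_2,\eta_0>0$ such that, for $0<\eta<\eta_0$,

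$$
A_1\frac\eta{\ln^3(1/\eta)}\le K^*(\eta)\le A_2\frac\eta{\ln^3(1/\eta)} .
$$

The lower bound is attained by COW3 with independent symbols. The upper bound holds for COW3 and COW4 with any symbol distribution and any monitoring.

*Proof.* For the lower bound, apply Theorem 2 with $d=\lceil\Lambda\rceil$ and $\pi_1\ge1/e$. Its condition on $\eta$ holds for small $\eta$. Moreover, $\eta^{1/d}\ge1/e$, $m^{-1/d}\to1$, and $d/m^2=\Theta(\Lambda^{-3})$.

For the upper bound, take a $\frac14$-secret protocol that accepts the pure-loss channel with probability at least $3/4$. It accepts the attack of Theorem 3 with the same probability. Put $Y_0=44N_s\eta/(\beta\Lambda^3)$. By Markov's inequality, the protocol accepts and $Y\le Y_0$ with probability at least $1/2$.

On that event, Eve's record and the transcript confine the key to a list of at most $2^{Y_0}$ values. An ideal key lies in such a list with probability at most $2^{Y_0-\ell}$. Secrecy requires $\frac12\le2^{Y_0-\ell}+\frac14$, so $\ell\le Y_0+2$. ∎

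The lower bound does not conflict with the quadratic bounds of [13], [14]. Those assume that only aggregate statistics are checked, whereas (3) compares detection rates across long patterns.

For a concrete instance, take the pure-loss channel with $\eta\le10^{-5}$. Choose $d=4$, $m=640$, $u=(10\eta)^{1/4}$, the mixture source with $\zeta\to0$, and $\gamma\to0$. Here $\xi_5=\xi_6=1$, so (2) gives

$$
\rho^2\le1.05\,u^5/120=14\eta\mu\le2d^2D .
$$

Since $\Pr[C=1]\le(n\eta\mu/2)^2$, the phase error rate is at most $1/8+0.042<0.17$. The key rate per two-slot symbol is therefore at least

$$
0.34\,D/640\ \ge\ 2.9\times10^{-6}\,\eta^{5/4}.
$$

The rate of [4] is about $0.008\eta^2$ once its 80% detector efficiency is absorbed into $\eta$. Extrapolating that formula without dark counts, the new rate is about twice as large at 50 dB and more than ten times as large at 60 dB. The ratio grows as $\eta^{-3/4}$.

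### B. Design Guidelines

The optimal order is reached by changing only the symbol probabilities, the intensity and the classical processing. Bits should be rare, about one in $\Theta(\Lambda^2)$ symbols, and the intensity should be $\Theta(1/\Lambda)$. These two choices account for the three logarithmic factors. Counts must be recorded together with the surrounding pattern. The vacuum decoy of COW4 does not change the optimal order.

The results have three limitations.

- **Practical range.** The constants are not optimized. Theorem 2 gives the exponent $1+O(v^{1/4})$ for small fixed $v$, but it needs $v\approx10^{-9}$ already for $d=2$, and dark counts are not modeled. For present links such as those of [3], the analyses of [4], [7] remain the ones to use.
- **Size of the upper bound.** The constant $A_2$ is very large, so the attack settles the asymptotic order only.
- **Scope.** The upper bound concerns keys derived from the sifted bits as in Section II. It does not cover other key maps, additional intensities or phase randomization.

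## VI. Conclusions

This paper has determined how the COW key rate scales with loss when all detection statistics may be used. A finite-key proof against coherent attacks shows that the original three-state optics achieve order $\eta/\ln^3(1/\eta)$, improving on the quadratic rates certified previously. An attack that is statistically identical to pure loss shows that this order is optimal. Finer monitoring thus removes the quadratic limitation of COW, but it cannot make the rate linear.

## References

[1] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, "Fundamental limits of repeaterless quantum communications," *Nat. Commun.*, vol. 8, 15043, 2017.

[2] D. Stucki, N. Brunner, N. Gisin, V. Scarani, and H. Zbinden, "Fast and simple one-way quantum key distribution," *Appl. Phys. Lett.*, vol. 87, 194108, 2005.

[3] A. Brazaola-Vicario *et al.*, "High-fidelity coherent-one-way QKD simulation framework for 6G networks: Bridging theory and reality," arXiv:2501.12043.

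[4] R.-Q. Gao *et al.*, "Simple security proof of coherent-one-way quantum key distribution," *Opt. Express*, vol. 30, pp. 23783–23795, 2022.

[5] T. Moroder *et al.*, "Security of distributed-phase-reference quantum key distribution," *Phys. Rev. Lett.*, vol. 109, 260501, 2012.

[6] E. Lavie and C. C.-W. Lim, "Improved coherent one-way quantum key distribution for high-loss channels," arXiv:2206.08490.

[7] M.-Y. Li *et al.*, "Finite-key analysis for coherent one-way quantum key distribution," *Phys. Rev. Research*, vol. 6, 013022, 2024.

[8] X.-Y. Cao *et al.*, "Experimental coherent one-way quantum key distribution with simplicity and practical security," arXiv:2601.06772.

[9] A. Kuntal, U. Giradkar, M. Chaudhary, and A. D. Lad, "Observable-level framework for finite-key security in coherent-one-way quantum key distribution," arXiv:2610.28239.

[10] M. Shaban, F. Farman, and A. Bahrampour, "Enhancing the security of coherent one-way quantum key distribution using CHSH correlations," arXiv:2607.26856.

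[11] A. Mizutani and T. Tsurumaru, "Tight scaling of key rate for differential-phase-shift quantum key distribution," arXiv:2405.10033.

[12] C. Branciard, N. Gisin, N. Lütkenhaus, and V. Scarani, "Zero-error attacks and detection statistics in the coherent one-way protocol for quantum cryptography," arXiv:quant-ph/0609090.

[13] J. González-Payo, R. Trényi, W. Wang, and M. Curty, "Upper security bounds for coherent-one-way quantum key distribution," arXiv:2006.16891.

[14] R. Trényi and M. Curty, "Zero-error attack against coherent-one-way quantum key distribution," arXiv:2101.07192.

[15] D. A. Kronberg, A. S. Nikolaeva, Y. V. Kurochkin, and A. K. Fedorov, "Quantum soft filtering for the improved security analysis of the coherent one-way quantum-key-distribution protocol," arXiv:1910.06167.

[16] D. A. Kronberg, "Generalized photon-number-splitting attack on a coherent one-way quantum-key-distribution protocol," talk at *Quantum Optics and Related Topics*, Oct. 2025.

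[17] M. Curty, "Foiling zero-error attacks against coherent-one-way quantum key distribution," arXiv:2108.12393.

[18] R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, "Quantum lower bounds by polynomials," *J. ACM*, vol. 48, pp. 778–797, 2001.

[19] M. Koashi, "Simple security proof of quantum key distribution based on complementarity," *New J. Phys.*, vol. 11, 045018, 2009.

[20] H. Zhou, T. Sasaki, and M. Koashi, "Numerical method for finite-size security analysis of quantum key distribution," arXiv:2111.08315.

[21] M. Tomamichel and R. Renner, "Uncertainty relation for smooth entropies," *Phys. Rev. Lett.*, vol. 106, 110506, 2011.

[22] M. Tomamichel and A. Leverrier, "A largely self-contained and complete security proof for quantum key distribution," *Quantum*, vol. 1, 14, 2017.

[23] L. K. Grover, "A fast quantum mechanical algorithm for database search," in *Proc. STOC*, 1996, pp. 212–219.

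[24] C. Dürr and P. Høyer, "A quantum algorithm for finding the minimum," arXiv:quant-ph/9607014.
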